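\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\bg}{bg}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\gl}{\mathfrak{gl}}

\title{Stanley's sum of Schur functions, $\gl_r$-Jack polynomials\\ and a proof of Ishikawa's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Stanley, Ishikawa determined the logarithm of a four-parameter sum of Schur functions up to a series in the odd power sums. We extend his theorem to Uglov's $\gl_r$-Jack polynomials for every even $r$ and every value of the Jack parameter. The odd part turns out not to depend on these two parameters, and we compute it in terms of Schur's $P$-functions. We also prove Ishikawa's two conjectures on the Hall--Littlewood and Macdonald polynomials at $t=-1$, and extend them to all roots of unity. Finally we show that, among the Macdonald and $\gl_r$-Jack polynomials, these are the only cases in which the odd and even power sums separate.
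\end{abstract}

\section{Introduction}

At FPSAC'03, R.~P.~Stanley proposed an identity for a weighted sum of Schur functions, and Ishikawa \cite{I} proved it (Theorem~\ref{thm:I} below). The identity leaves the part in the odd power sums undetermined. Ishikawa also asked for analogues for the Hall--Littlewood and Macdonald polynomials, and stated two conjectures at $t=-1$. In this paper we find the missing part, prove the conjectures, and decide for which Macdonald polynomials and which of their Uglov limits such an identity exists.

The argument has four steps. In Section~2 we prove an identity for the corners of a Young diagram. In Section~3 we turn it into two linear equations which involve only the odd power sums, and deduce the extension to the $\gl_r$-Jack polynomials. In Section~4 we compute the odd part by Pfaffians. In Section~5 we treat the Macdonald polynomials and the converse. Section~6 contains some corollaries.

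Our notation for symmetric functions is that of \cite{Ma}. We work with formal series in $p_1,p_2,\dots$ over a field containing all the parameters. Let $f^{\ev}$ be obtained from $f$ by setting the odd power sums to zero, and $f^{\od}$ by setting the even ones to zero. A series $f$ with constant term $1$ \emph{splits} if $f=f^{\ev}f^{\od}$. Equivalently, no monomial of $\log f$ contains both an odd and an even power sum.

Let $a,b,c,d$ be indeterminates and put $\kappa=abcd$. Give the cell $(i,j)$ the colour $a$, $b$, $c$ or $d$ according as $(i,j)\equiv(1,1)$, $(1,0)$, $(0,1)$ or $(0,0)$ modulo $2$. Let $\omega(\lambda)$ be the product of the colours of the cells of $\lambda$, and put
\[
z=\sum_\lambda\omega(\lambda)s_\lambda,\qquad Z=z^{\od}.
\]

\begin{theorem}[Ishikawa \cite{I}]\label{thm:I}
We have
\[
\log z=\sum_{n\ge1}\frac{(ab)^n-(ac)^n}{2n}p_{2n}+\sum_{n\ge1}\frac{\kappa^n}{4n}p_{2n}^2+\log Z .
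\]
\end{theorem}

Let $\zeta$ be a primitive $r$th root of unity, and let $\alpha$ be a positive real number or an indeterminate. The $\gl_r$-Jack polynomials of Uglov \cite{U} are the following limits of the Macdonald polynomials:
\begin{equation}\label{eq:limit}
U_\lambda=\lim_{h\to0}P_\lambda(x;q,t),\qquad q=\zeta e^{\alpha h},\quad t=\zeta e^{h}.
\end{equation}
They are the Jack polynomials when $r=1$, and the Schur functions when $\alpha=1$. Put $\theta_n=1/\alpha$ if $r\mid n$, and $\theta_n=1$ otherwise. Put
\[
B_\lambda=\prod\frac{m\alpha+l+1}{(m+1)\alpha+l},
\]
where the product runs over the cells of $\lambda$ whose arm length $m$ and leg length $l$ satisfy $2\mid l$ and $r\mid m+l+1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $r$ be even and let $z_{r,\alpha}=\sum_\lambda\omega(\lambda)B_\lambda U_\lambda$. Then
\begin{align*}
\log z_{r,\alpha}={}&\sum_{n\ge1}\frac{\theta_{2n}(ab)^n-(ac)^n}{2n}p_{2n}\\
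&+\sum_{n\ge1}\frac{\kappa^n}{4n}\bigl(\theta_{2n}p_{2n}^2+(1-\theta_{2n})p_{4n}\bigr)+\log Z .
\end{align*}
In particular the odd part depends neither on $r$ nor on $\alpha$.
\end{theorem}

The case $\alpha=1$ is Theorem~\ref{thm:I}, which we do not use in the proof. The cases $(a,c)=(b,d)$ and $(a,b)=(c,d)$ are limits of Macdonald's Littlewood identities \cite[p.~349]{Ma}, which we do use.

Next we determine $Z$. Fix $u,v,w$ with $u^2=ab$, $v^2=ac$ and $w^4=\kappa$. Define $A_l$ and $A'_l$ by
\begin{align*}
A(y)=\sum_{l\ge0}A_ly^l&=\frac{(u+a)(u-w)}{u-v}\cdot\frac{(1+cuy)(1-uwy)}{(1-uvy)(1+w^2y)},\\
A'(y)=\sum_{l\ge0}A'_ly^l&=\frac{(v+a)(v-w)}{v-u}\cdot\frac{(1+bvy)(1-vwy)}{(1-uvy)(1+w^2y)},
\end{align*}
and put
\[
C_{kl}=u^{k-l-1}A_l+v^{k-l-1}A'_l\qquad(k>l\ge0).
\]
We write a strict partition as $\mu=(\mu_1>\dots>\mu_{2m}\ge0)$, adding a zero part if necessary. We put $\Pf C_\mu=\Pf(C_{\mu_i\mu_j})_{1\le i<j\le2m}$, and write $P_\mu=P_\mu(x;-1)$ for Schur's $P$-function. It is a polynomial in the odd power sums \cite[III.8]{Ma}.

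\begin{theorem}\label{thm:odd}
We have
\[
Z=\exp\Bigl(\sum_{n\text{ odd}}\Bigl(\frac{w^n-u^n-v^n}{n}p_n+\frac{w^{2n}}{2n}p_n^2\Bigr)\Bigr)
\sum_{\mu\text{ strict}}\Pf C_\mu\cdot P_\mu .
\]
\end{theorem}

Call a pair $(q,t)$ \emph{regular} if $q^it^j\ne1$ for all $i\ge1$ and $j\ge0$. All $P_\lambda(x;q,t)$ are defined at such a pair (see Section~2). The next theorem is \cite[Conjecture~5.5]{I}, and its case $q=0$ is \cite[Conjecture~5.4]{I}.

\begin{theorem}\label{thm:conj}
Let $q$ be an indeterminate, or a complex number which is not a root of unity. Then $W(x;q)=\sum_\lambda\omega(\lambda)P_\lambda(x;q,-1)$ splits, and
\[
\log W(x;q)^{\ev}=-\sum_{n\ge1}\frac{(ac)^n}{2n}p_{2n}+\sum_{n\ge1}\frac{\kappa^n}{2n}p_{4n}.
\]
\end{theorem}

Theorem~\ref{thm:roots} extends this to every root of unity and to weights with infinitely many parameters. Our last theorem shows that the list of cases is complete, whatever normalization is allowed.

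\begin{theorem}\label{thm:converse}
Let $R_\lambda=P_\lambda(x;q,t)$ for a regular pair $(q,t)$, or let $R_\lambda=U_\lambda$ for some $r\ge1$ and $\alpha>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are nonzero constants $\gamma_\lambda$, independent of $a,b,c,d$ and with $\gamma_\emptyset=1$, such that $\sum_\lambda\omega(\lambda)\gamma_\lambda R_\lambda$ splits.
\item[(ii)] In the first case, $q=t$ or $t=-1$. In the second case, $\alpha=1$ or $r$ is even.
\end{enumerate}
\end{theorem}

We mention the closest earlier work. Ishikawa and Zeng \cite{IZ} gave a Pfaffian for the sum of $\omega(\mu)P_\mu$ over strict partitions, with a further weight on the length. Betea and Wheeler \cite{BW} conjectured a refined Littlewood identity for the Hall--Littlewood polynomials, proved in \cite{BWZ}. At $t=-1$ its Pfaffian is the one for the sum of $s_\lambda$ with $\lambda$ and $\lambda'$ even. Theorem~\ref{thm:conj} rests on a restriction formula which is dual to the factorization theorem of Descouens and Morita \cite{DM}, due for $q=0$ to Lascoux, Leclerc and Thibon \cite{LLT}. We know of no earlier statement of Theorems~\ref{thm:main}, \ref{thm:odd} and \ref{thm:converse}, and of no earlier proof of the two conjectures.

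\section{Adding and Removing a Cell}

We first recall what we need from \cite[Chapter~VI]{Ma}. Put
\[
\beta_{q,t}(m,l)=\frac{1-q^mt^{l+1}}{1-q^{m+1}t^l}.
\]
For a cell $s$ of $\lambda$, let $b_\lambda(s)$ be the value of $\beta_{q,t}$ at the arm and leg lengths of $s$. By \cite[VI (6.24), (7.13$'$)]{Ma},
\begin{equation}\label{eq:branch}
P_\lambda(x,y)=\sum_\mu\psi_{\lambda/\mu}\,y^{|\lambda/\mu|}P_\mu(x),\qquad
p_1P_\mu=\sum_\lambda\psi'_{\lambda/\mu}P_\lambda .
\end{equation}
In the first sum $y$ is one variable and $\lambda/\mu$ is a horizontal strip. The coefficient $\psi_{\lambda/\mu}$ is the product of $b_\mu(s)/b_\lambda(s)$ over the cells $s$ whose row meets the strip and whose column does not. In the second sum $\lambda/\mu$ is one cell, and $\psi'_{\lambda/\mu}$ is the product of $b_\lambda(s)/b_\mu(s)$ over the cells above it. Writing $\partial_n=\partial/\partial p_n$, the coefficient of $y$ in the first formula gives
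\begin{equation}\label{eq:down}
\partial_1P_\lambda=\sum_{|\lambda/\mu|=1}\psi_{\lambda/\mu}P_\mu .
\end{equation}

The cells which occur in $\psi_{\lambda/\mu}$ have positive arm length in $\lambda$. So all denominators have the form $1-q^it^j$ with $i\ge1$, and $P_\lambda$ is defined at every regular pair. In the limit \eqref{eq:limit}, $\beta_{q,t}(m,l)$ tends to
\[
\beta(m,l)=\begin{cases}\dfrac{m\alpha+l+1}{(m+1)\alpha+l}&\text{if }r\mid m+l+1,\\[1ex] 1&\text{otherwise.}\end{cases}
\]
Hence the $U_\lambda$ exist, are unitriangular with respect to the monomial basis, and satisfy \eqref{eq:branch} and \eqref{eq:down} with $\beta$ in place of $\beta_{q,t}$. Their coefficients are rational in $\alpha$ with no positive pole. We may therefore prove Theorem~\ref{thm:main} for an indeterminate $\alpha$ and specialize afterwards.

We also use Macdonald's operator \cite[VI.3, VI.4]{Ma}
\[
D_n(X)=\sum_{I\subseteq[n]}X^{|I|}t^{\binom{|I|}2}\prod_{i\in I,\,j\notin I}\frac{tx_i-x_j}{x_i-x_j}\prod_{i\in I}T_{q,x_i},
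\]
where $T_{q,x_i}$ replaces $x_i$ by $qx_i$. In $n$ variables it satisfies
\begin{equation}\label{eq:eigen}
D_n(X)P_\lambda=\prod_{i=1}^n(1+Xq^{\lambda_i}t^{n-i})\,P_\lambda .
\end{equation}

In the rest of this section and in Section~3, $r$ is even. Write $\beta=\beta_0\beta_1$, where $\beta_e(m,l)=\beta(m,l)$ if $l\equiv e \pmod 2$, and $\beta_e(m,l)=1$ otherwise. Then $B_\lambda$ is the product of $\beta_0$ over the cells of $\lambda$.

Fix a partition $\mu$. A \emph{corner} of $\mu$ is an addable or a removable cell. For a corner $s=(i,j)$ put $\chi(s)=\alpha j-i$, and make the following definitions.
\begin{itemize}
\item If $s$ is addable and $\lambda=\mu\cup\{s\}$, then $\sgn(s)=1$ and $\rho(s)=\psi_{\lambda/\mu}B_\lambda/B_\mu$. The \emph{type} of $s$ is $(j-i\bmod r,\ i\bmod 2)$.
\item If $s$ is removable and $\nu=\mu\setminus\{s\}$, then $\sgn(s)=-1$ and $\rho(s)=\psi'_{\mu/\nu}B_\nu/B_\mu$. The type of $s$ is $(j-i\bmod r,\ i+1\bmod 2)$.
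\end{itemize}

\begin{lemma}\label{lem:rho}
For every corner $s$ we have
\[
\rho(s)=\prod_{s'}\Bigl(1+\frac{(\alpha-1)\sgn(s')}{\chi(s)-\chi(s')}\Bigr),
\]
where $s'$ runs over the other corners of the same type as $s$.
\end{lemma}

\begin{proof}
Only the cells to the left of $s=(i,j)$ and above $s$ contribute to $\rho(s)$. Let $m,l$ denote their arm and leg lengths in $\mu$. The definitions give
\begin{align*}
\rho(s)&=\prod_{\text{left}}\frac{\beta_1(m,l)}{\beta_1(m+1,l)}\prod_{\text{above}}\frac{\beta_0(m,l+1)}{\beta_0(m,l)}&&\text{if $s$ is addable,}\\
\rho(s)&=\prod_{\text{left}}\frac{\beta_0(m-1,l)}{\beta_0(m,l)}\prod_{\text{above}}\frac{\beta_1(m,l)}{\beta_1(m,l-1)}&&\text{if $s$ is removable.}
\end{align*}
In each line the first product telescopes along every run of columns of equal length, and the second along every run of rows of equal length. The two ends of a run correspond to an addable and a removable cell. If $s$ is addable, each other corner $s'=(i',j')$ thus contributes exactly one factor:
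\[
\begin{array}{c|cc}
&s'\text{ addable}&s'\text{ removable}\\ \hline
j'<j&\beta_1(j-j',\,i'-i-1)^{-1}&\beta_1(j-j'-1,\,i'-i)\\
i'<i&\beta_0(j'-j-1,\,i-i')&\beta_0(j'-j,\,i-i'-1)^{-1}
\end{array}
\]
If $s$ is removable, the same table holds with $\beta_0$ and $\beta_1$ interchanged, with two harmless exceptions. A run may end at $(i,j-1)$ or $(i-1,j)$, which is not a corner; the resulting factor is $\beta_e(0,0)^{\pm1}=1$. Also, the cells $(i+1,j)$ and $(i,j+1)$ may be addable without appearing in the table; their type differs from that of $s$.

In every case the divisibility condition in $\beta$ reads $j'-i'\equiv j-i\pmod r$. Together with the parity condition in $\beta_e$, it says that $s'$ and $s$ have the same type. So the factor is $1$ when the types differ. When they agree, put $\delta=\chi(s)-\chi(s')=\alpha(j-j')+i'-i$. Both entries of the first column then equal $(\delta+\alpha-1)/\delta$, and both entries of the second equal $(\delta-\alpha+1)/\delta$.
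\end{proof}

Let $\bg(\mu)=\sum_{(i,j)\in\mu}(-1)^{i+j}$ be the BG-rank of Berkovich and Garvan \cite{BG}. For a colour $e$, let $\rho^+_e$ and $\rho^-_e$ be the sums of $\rho(s)$ over the addable and the removable cells of colour $e$, respectively.

\begin{prop}\label{prop:corner}
Put $k=\bg(\mu)$. Then
\[
\rho^+_a-\rho^-_d=1-k,\qquad \rho^+_d-\rho^-_a=-k,\qquad \rho^+_b-\rho^-_c=\rho^+_c-\rho^-_b=k .
\]
\end{prop}

\begin{proof}
Let $S$ be the set of corners of one type. The rational function
\[
\prod_{s\in S}\Bigl(1+\frac{(\alpha-1)\sgn(s)}{y-\chi(s)}\Bigr)
\]
has simple poles. By Lemma~\ref{lem:rho}, its residue at $\chi(s)$ is $(\alpha-1)\sgn(s)\rho(s)$. Comparing with the expansion at $y=\infty$, we get
\[
\sum_{s\in S}\sgn(s)\rho(s)=\sum_{s\in S}\sgn(s).
\]
Since $r$ is even, the type determines the colour of the addable cells in $S$. The removable cells in $S$ have the opposite colour, where $a$ is opposite to $d$ and $b$ to $c$. Hence, in each of the four differences, we may replace every $\rho(s)$ by $1$.

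Let $m_e$ be the number of addable cells of colour $e$ minus the number of removable cells of the opposite colour. Comparing coefficients gives the familiar identity
\[
\sum_{\text{addable}}x^{i-1}y^{j-1}-\sum_{\text{removable}}x^iy^j=1-(1-x)(1-y)\sum_{(i,j)\in\mu}x^{i-1}y^{j-1}.
\]
For $x,y\in\{1,-1\}$ it reads $m_a+m_by+m_cx+m_dxy=1-(1-x)(1-y)k$. Thus $(m_a,m_b,m_c,m_d)=(1-k,k,k,-k)$.
\end{proof}

\section{A Proof of the Main Theorem}

We shall characterize $z_{r,\alpha}$ by two equations in which the even power sums play no part. The following variant of \cite[Proposition~4.1]{I} will be used here and in Section~5.

\begin{lemma}\label{lem:shift}
Let $I$ be a set of positive integers and $e$ a nonzero integer. Suppose that $f$ is invariant under the simultaneous substitution $p_n\mapsto p_n+ey^n$ $(n\in I)$, where $y$ is an indeterminate. Then $f$ does not involve $p_n$ for $n\in I$.
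\end{lemma}

\begin{proof}
The substitution is $\exp T$ with $T=e\sum_{n\in I}y^n\partial_n$. Since $(\exp T-1)/T$ is an invertible power series in $y$, we get $Tf=0$.
\end{proof}

Consider the vertex operator of Lepowsky and Wilson \cite{LW},
\[
V(y)=\sum_{k\in\mathbb Z}V_ky^k=\exp\Bigl(\sum_{n\text{ odd}}\frac2np_ny^n\Bigr)\exp\Bigl(-2\sum_{n\text{ odd}}y^{-n}\partial_n\Bigr),
\]
and put $K=(1-V_0)/4$. Note that $[\partial_1,V_k]=2V_{k-1}$.

\begin{lemma}\label{lem:K}
We have $KU_\lambda=\bg(\lambda)U_\lambda$.
\end{lemma}

\begin{proof}
We work in $n$ variables, with $n$ even and large. Then $\sum_{i=1}^n(-1)^{\mu_i+n-i}=2\bg(\mu)$. For a symmetric function $f$, the residue theorem applied to $y^{-1}V(y)f$ gives
\[
V_0f=f+2\sum_{i=1}^n\prod_{j\ne i}\frac{x_i+x_j}{x_i-x_j}\,T_{-1,x_i}f .
\]
The sum on the right is minus the coefficient of $X$ in $D_n(X)f$ at $q=t=-1$. So \eqref{eq:eigen}, for $q=t$, gives $Ks_\mu=\bg(\mu)s_\mu$.

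At $q=t=\zeta$, both $U_\lambda$ and $s_\lambda$ are eigenfunctions of $D_n(X)$ with eigenvalue $\prod_i(1+X\zeta^{\lambda_i+n-i})$. Hence $s_\mu$ occurs in $U_\lambda$ only if the multisets $\{\mu_i+n-i\}$ and $\{\lambda_i+n-i\}$ agree modulo $r$. Since $r$ is even, this forces $\bg(\mu)=\bg(\lambda)$.
\end{proof}

Define
\[
E_\pm=\tfrac12\bigl(p_1\pm[K,p_1]\bigr),\qquad F_\pm=\tfrac12\bigl(\partial_1\pm[\partial_1,K]\bigr).
\]
These are the Chevalley generators of $\widehat{\mathfrak{sl}}_2$ in its principal realization, although we need no representation theory. Like $K$, they do not depend on $r$ or $\alpha$. They commute with multiplication by the even power sums and with $f\mapsto f^{\od}$.

By Lemma~\ref{lem:K}, $E_+U_\mu$ consists of those terms of $p_1U_\mu$ in which a cell of colour $a$ or $d$ is added, and $E_-U_\mu$ of those with colour $b$ or $c$. In the same way $F_+$ and $F_-$ divide the terms of \eqref{eq:down} according to the colour of the removed cell.

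\begin{prop}\label{prop:system}
The series $f=z_{r,\alpha}$ satisfies
\begin{equation}\label{eq:system}
F_+f=\bigl(adE_++a-(a+d)K\bigr)f,\qquad F_-f=\bigl(bcE_-+(b+c)K\bigr)f .
\end{equation}
Moreover, a solution $f$ of \eqref{eq:system} is determined by $f^{\ev}$.
\end{prop}

\begin{proof}
Take the coefficient of $U_\mu$ and divide it by $\omega(\mu)B_\mu$. For $F_+z_{r,\alpha}$ we get $a\rho^+_a+d\rho^+_d$, and for $adE_+z_{r,\alpha}$ we get $d\rho^-_a+a\rho^-_d$. By Proposition~\ref{prop:corner} the difference is $a-(a+d)\bg(\mu)$. This is the first equation. For the second, the difference is $b(\rho^+_b-\rho^-_c)+c(\rho^+_c-\rho^-_b)=(b+c)\bg(\mu)$.

Now let $f\ne0$ be a solution with $f^{\ev}=0$, and let $g$ be its nonzero homogeneous component of lowest degree. The operators $F_\pm$ lower the degree, while those on the right of \eqref{eq:system} do not. Hence $F_\pm g=0$, that is, $\partial_1g=V_{-1}g=0$. The relation $[\partial_1,V_k]=2V_{k-1}$ then gives $V_{-k}g=0$ for all $k\ge1$.

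Thus $V(y)g$ contains no negative power of $y$. The same follows for the series $\exp(-2\sum_{n\text{ odd}}y^{-n}\partial_n)g$. This is a polynomial in $y^{-1}$ with constant term $g$, so it equals $g$. By Lemma~\ref{lem:shift} we get $g=g^{\ev}=0$, a contradiction.
\end{proof}

To compute the even part we use Macdonald's Littlewood identities \cite[p.~349]{Ma} (see also \cite[Section~4.1]{RW}). Let $b^{\rm el}_\lambda$ be the product of $b_\lambda(s)$ over the cells of even leg length, and $b^{\rm oa}_\lambda$ the product over the cells of odd arm length. Let $o(\lambda)$ be the number of odd parts of $\lambda$. Put $\vartheta_n=(1-t^n)/(1-q^n)$ and $G(y)=\exp\sum_{n\geq1}\vartheta_np_ny^n/n$. Then
\begin{align}
\sum_\lambda y^{o(\lambda')}b^{\rm el}_\lambda P_\lambda&=G(y)\exp\sum_{n\ge1}\frac{\vartheta_n}{2n}(p_n^2-p_{2n}),\label{eq:L1}\\
\sum_\lambda y^{o(\lambda)}b^{\rm oa}_\lambda P_\lambda&=\prod_i(1+yx_i)\sum_{\nu\text{ even}}b^{\rm oa}_\nu P_\nu .\label{eq:L2}
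\end{align}
In the limit \eqref{eq:limit} we have $\vartheta_n\to\theta_n$. Since $r$ is even, $r\mid m+l+1$ implies that $m$ is odd exactly when $l$ is even. So \emph{both} $b^{\rm el}_\lambda$ and $b^{\rm oa}_\lambda$ tend to $B_\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Phi=z_{r,\alpha}^{\ev}$. By Proposition~\ref{prop:system} at $\alpha=1$, the series $z$ solves \eqref{eq:system}. Hence so do $Z$ and $\Phi Z$. Since $(\Phi Z)^{\ev}=\Phi$, uniqueness gives $z_{r,\alpha}=\Phi Z$. It remains to find $\Phi$.

The definition of $V_0$ shows that $(V_0f)^{\ev}=f^{\ev}$. By Lemma~\ref{lem:K}, $U_\lambda^{\ev}=0$ unless $\bg(\lambda)=0$. Let $n_e$ be the number of cells of colour $e$ in $\lambda$. If $\bg(\lambda)=0$, then $n_a+n_d=n_b+n_c$, so
\[
\omega(\lambda)=(ab)^{n_b-n_d}(ac)^{n_c-n_d}\kappa^{n_d},
\]
and the exponents are nonnegative. Thus the coefficients of $\Phi$ are polynomials in $ab$, $ac$ and $\kappa$. These three quantities remain algebraically independent when we put $a=b$, and also when we put $a=c$.

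For each $\lambda$ there is exactly one $\nu$ with even columns such that $\lambda/\nu$ is a horizontal strip, namely $\nu=(\lambda_2,\lambda_2,\lambda_4,\lambda_4,\dots)$. By the Pieri rule, $G(y)P_\nu$ involves only the $P_\lambda$ for which $\lambda/\nu$ is a horizontal strip. Comparing \eqref{eq:L1} with its case $y=0$, we therefore obtain, for each $\nu$ with even columns,
\[
G(y)\,b^{\rm el}_\nu P_\nu=\sum_\lambda y^{|\lambda/\nu|}b^{\rm el}_\lambda P_\lambda ,
\]
summed over these $\lambda$. The strip lies in the odd rows. So for $a=b$ we have $\omega(\lambda)=a^{|\lambda/\nu|}\omega(\nu)$, and
\[
z_{r,\alpha}=\exp\Bigl(\sum_{n\ge1}\frac{\theta_na^n}{n}p_n\Bigr)\sum_{\nu'\text{ even}}\omega(\nu)B_\nu U_\nu .
\]
Here $\omega(\nu)$ is a monomial in $ac$ and $\kappa$. Consequently $\log\Phi-\sum_n\theta_{2n}(ab)^np_{2n}/2n$ does not depend on $ab$.

The same argument with vertical strips and \eqref{eq:L2} shows that, for $a=c$,
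\[
z_{r,\alpha}=\prod_i(1+ax_i)\sum_{\nu\text{ even}}\omega(\nu)B_\nu U_\nu .
\]
Now $\omega(\nu)$ is a monomial in $ab$ and $\kappa$. Hence $\log\Phi+\sum_n(ac)^np_{2n}/2n$ does not depend on $ac$. Together these facts show that
\[
\Phi_0=\log\Phi-\sum_{n\ge1}\frac{\theta_{2n}(ab)^n-(ac)^n}{2n}p_{2n}
\]
depends only on $\kappa$.

Finally put $a=b=c=d$. Then \eqref{eq:L1}, with $y=1$ and each $x_i$ replaced by $ax_i$, gives
\[
\Phi_0=\sum_{n\ge1}\frac{\theta_{2n}a^{4n}}{4n}p_{2n}^2+\sum_{n\ge1}\frac{(1-\theta_n)a^{2n}}{2n}p_{2n}.
\]
Since $\theta_n=1$ for odd $n$ and $a^4=\kappa$, this is the second sum in the theorem.
\end{proof}

\section{Pfaffian Formulas for the Odd Part}

In this section we use $2n$ variables, and put
\[
\Delta=\prod_{i<j}(x_i-x_j),\qquad \Pi=\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}.
\]
For a skew-symmetric function $f(x,y)$ we write $\Pf[f]$ for $\Pf(f(x_i,x_j))_{1\le i<j\le2n}$. We quote three results.

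First, put $N(x,y)=(1+abxy)(1+acxy)+a(x+y)(1+bcxy)$. By \cite[Theorem~2.1]{I}, in the form obtained at the end of its proof,
\begin{equation}\label{eq:Ipf}
z=\frac{\Pf[(x-y)z(x,y)]}{\kappa^{\binom n2}\Delta},\quad
z(x,y)=\frac{N(x,y)}{(1-abx^2)(1-aby^2)(1-\kappa x^2y^2)}.
\end{equation}

Second, call $f$ \emph{decomposable} if $f(x,y)=f_1(x)f_2(y)-f_1(y)f_2(x)$. By \cite[Theorem~3.1]{I} (identities of this kind go back to \cite{Su,O1}), for decomposable $f$ and $g$ the Pfaffian
\[
\mathcal P(f,g)=\Pf\Bigl[\frac{f(x,y)g(x,y)}{(x^2-y^2)(1-\kappa x^2y^2)}\Bigr]
\]
is a determinant depending only on $f$, times a determinant depending only on $g$, divided by $\prod_{i<j}(x_i^2-x_j^2)(1-\kappa x_i^2x_j^2)$. In particular, for decomposable $f,g,f',g'$,
\begin{equation}\label{eq:exchange}
\mathcal P(f,g)\mathcal P(f',g')=\mathcal P(f,g')\mathcal P(f',g).
\end{equation}

Third, we have Schur's Pfaffian and its variant \cite[Proposition~2.3]{Ste}:
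\begin{equation}\label{eq:schur}
\Pf\Bigl[\frac{x-y}{x+y}\Bigr]=\Pi,\qquad
\Pf\Bigl[\frac{x-y}{1-w^2xy}\Bigr]=\frac{\kappa^{\binom n2}\Delta}{\prod_{i<j}(1-w^2x_ix_j)}.
\end{equation}

\begin{prop}\label{prop:pf}
We have
\[
z\prod_i(1-abx_i^2)\prod_{i<j}(1-w^2x_ix_j)=\frac1\Pi\Pf\Bigl[\frac{(x-y)N(x,y)}{(x+y)(1+w^2xy)}\Bigr].
\]
\end{prop}

\begin{proof}
Take $f=(x-y)N$, $g=x^2-y^2$, $f'=(x-y)(1+w^2xy)$ and $g'=(x-y)(1-w^2xy)$. They are decomposable, with the pairs
\[
\bigl(x+ax^2,\ 1-a(b+c)x^2-abcx^3\bigr),\quad (x^2,1),\quad (x,1-w^2x^2),\quad (x,1+w^2x^2).
\]
In \eqref{eq:exchange}, evaluate $\mathcal P(f,g)$ by \eqref{eq:Ipf}, and evaluate $\mathcal P(f',g')$ and $\mathcal P(f',g)$ by \eqref{eq:schur}.
\end{proof}

The next lemma expands such Pfaffians in Hall--Littlewood polynomials at $t=-1$. When $g_0=1$ and the other $g_k$ vanish, it is the known minor summation formula for $P$-functions (see \cite{IZ,O2}).

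\begin{lemma}\label{lem:expand}
Let $g_k$ $(k\ge0)$ and $M_{kl}$ $(k>l\ge0)$ be arbitrary. Then
\begin{multline*}
\frac1\Pi\Pf\Bigl[\frac{x-y}{x+y}\sum_kg_k(xy)^k+\sum_{k>l}M_{kl}(x^ky^l-x^ly^k)\Bigr]\\
=\sum_{\lambda=(\lambda_1,\dots,\lambda_{2n})}\Pf M_\mu\prod_{k\ge0}g_k^{\lfloor m_k/2\rfloor}\,P_\lambda(x;-1).
\end{multline*}
Here $m_k$ is the multiplicity of $k\geq0$ in $\lambda$, and $\mu$ lists in decreasing order the $k$ for which $m_k$ is odd.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_{2n}$ be anticommuting variables, and put
\[
\eta_k=\sum_ix_i^k\xi_i,\qquad \Omega_k=\sum_{i<j}\frac{x_i-x_j}{x_i+x_j}(x_ix_j)^k\xi_i\xi_j .
\]
The Pfaffian is the coefficient of $\xi_1\cdots\xi_{2n}$ in
\begin{equation}\label{eq:ext}
\exp\Bigl(\sum_kg_k\Omega_k+\sum_{k>l}M_{kl}\eta_k\eta_l\Bigr)
=\prod_ke^{g_k\Omega_k}\sum_\mu\Pf M_\mu\cdot\eta_{\mu_1}\eta_{\mu_2}\cdots .
\end{equation}
By Schur's Pfaffian, and by its case where the last variable is zero, the sum
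\[
\sum_{i_1<\dots<i_m}(x_{i_1}\cdots x_{i_m})^k\prod_{e<f}\frac{x_{i_e}-x_{i_f}}{x_{i_e}+x_{i_f}}\,\xi_{i_1}\cdots\xi_{i_m}
\]
equals $\Omega_k^j/j!$ for $m=2j$, and $\eta_k\Omega_k^j/j!$ for $m=2j+1$. On the other hand, \cite[III (2.2)]{Ma} at $t=-1$ gives
\[
\Pi\,P_\lambda(x;-1)=\sum_{\tau\in S_{2n}/S_{2n}^\lambda}\sgn(\tau)\,\tau\Bigl(x^\lambda\prod_{i<j,\ \lambda_i=\lambda_j}\frac{x_i-x_j}{x_i+x_j}\Bigr),
\]
where $S_{2n}^\lambda$ is the stabilizer of $\lambda$. Hence $\Pi P_\lambda(x;-1)$ is the coefficient of $\xi_1\cdots\xi_{2n}$ in
\[
\eta_{\mu_1}\eta_{\mu_2}\cdots\prod_k\frac{\Omega_k^{\lfloor m_k/2\rfloor}}{\lfloor m_k/2\rfloor!}.
\]
Now compare with \eqref{eq:ext}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Put $\sigma=x+y$, $\pi=xy$ and $L_e=(1-ex)(1-ey)=1+e^2\pi-e\sigma$. In Proposition~\ref{prop:pf}, multiply the $i$th row and column of the matrix by
\[
\frac{1-wx_i}{(1-ux_i)(1-vx_i)}.
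\]
The entry becomes $\frac{x-y}{x+y}H$, where $H=L_wN/\bigl((1+w^2\pi)L_uL_v\bigr)$.

As a rational function of $\sigma$, $H$ equals $1$ at $\sigma=0$ and is bounded at infinity. At the zero of $L_u$ we have
\[
L_e=(1-e/u)(1-eu\pi),\qquad N/\sigma=(u+a)(1+cu\pi).
\]
The same formulas hold at the zero of $L_v$, with $(v,b)$ in place of $(u,c)$. Partial fractions now give
\[
\frac{H-1}{\sigma}=\frac{A(\pi)}{L_u}+\frac{A'(\pi)}{L_v}.
\]
Since $(x-y)/L_u=\sum_{m\ge1}u^{m-1}(x^m-y^m)$, the entry equals
\[
\frac{x-y}{x+y}+\sum_{k>l}C_{kl}(x^ky^l-x^ly^k).
\]
As $n$ is arbitrary, Lemma~\ref{lem:expand} yields
\[
z=\prod_i\frac{1-vx_i}{(1+ux_i)(1-wx_i)}\prod_{i<j}\frac1{1-w^2x_ix_j}\sum_{\mu\text{ strict}}\Pf C_\mu\cdot P_\mu .
\]
Write the products in power sums and set the even ones to zero.
\end{proof}

The same lemma gives the odd part in the Hall--Littlewood case.

\begin{prop}\label{prop:HL}
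We have
\begin{equation}\label{eq:HLpf}
W(x;0)=\frac1\Pi\Pf\Bigl[\frac{x-y}{x+y}(1+abxy)z(x,y)\Bigr].
\end{equation}
Put $\phi(x)=\bigl((1-\kappa x^4)/(1-acx^2)\bigr)^{1/2}$, and define $C'_{kl}$ by
\[
\sum_{k>l}C'_{kl}(x^ky^l-x^ly^k)=\frac{x-y}{x+y}\bigl((1+abxy)z(x,y)\phi(x)\phi(y)-1\bigr).
\]
Then $W(x;0)^{\od}=\sum_{\mu\text{ strict}}\Pf C'_\mu\cdot P_\mu$.
\end{prop}

\begin{proof}
Take $g_k=\omega(k,k)$ and $M_{kl}=\omega(k,l)$ in Lemma~\ref{lem:expand}. Since $M_{kl}$ is a function of $k$ times a function of $l$, we have $\Pf M_\mu=\omega(\mu)$ by \cite[Lemma~2.3]{I}. Also $\omega(\lambda\cup(k,k))=\omega(\lambda)\omega(k,k)$. So the right side of the lemma is $W(x;0)$.

By the case $n=1$, the entry of the Pfaffian is $\frac{x-y}{x+y}$ times the series $W(x;0)$ in the two variables $x,y$. In two variables $P_{(k,l)}(x,y;-1)=s_{(k,l)}+xy\,s_{(k-2,l)}$, where the last term is omitted if $k-2<l$. Since $\omega(k,l)=ab\,\omega(k-2,l)$, this series is $(1+abxy)z(x,y)$. This proves \eqref{eq:HLpf}.

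The bracket in the definition of $C'_{kl}$ vanishes at $y=-x$, so the $C'_{kl}$ are well defined. Multiply \eqref{eq:HLpf} by $\prod_i\phi(x_i)$, whose logarithm involves only even power sums, and apply the lemma again.
\end{proof}

\section{A Proof of Ishikawa's Conjectures and the Converse}

Let $r\ge1$ be arbitrary, let $\zeta$ be a primitive $r$th root of unity, and let $q$ be as in Theorem~\ref{thm:conj}. The following formula is dual, under the Cauchy identity, to the factorization theorem of \cite{DM}. We include a short proof by difference operators.

\begin{prop}\label{prop:wheel}
We have
\[
P_\lambda(x,y,\zeta y,\dots,\zeta^{r-1}y;q,\zeta)=\sum_{\mu\cup(k^r)=\lambda}(-1)^{(r-1)k}y^{rk}P_\mu(x;q,\zeta),
\]
where the sum is over pairs $(\mu,k)$ with $k\ge0$, including $(\lambda,0)$.
\end{prop}

\begin{proof}
We may assume that $q$ is an indeterminate. Take $n\ge|\lambda|$. For a symmetric polynomial $f$ in $n+r$ variables, let $\tilde f$ be its restriction to $x_{n+i}=\zeta^{i-1}y$ $(1\le i\le r)$.

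Put $t=\zeta$ in $D_{n+r}(X)f$ and restrict. A term vanishes if $I$ contains some but not all of the last $r$ indices, because then $tx_i=x_j$ for some $i\in I$ and $j\notin I$. In the other terms, the factors which link one of $x_1,\dots,x_n$ to the last $r$ variables have product $1$, since multiplication by $\zeta$ permutes those variables. Finally $\zeta^{\binom{m+r}2}=(-1)^{r-1}\zeta^{\binom m2}$. Hence
\[
\bigl(D_{n+r}(X)f\bigr)^{\sim}=\bigl(1+(-1)^{r-1}X^rT_{q,y}\bigr)D_n(X)\tilde f .
\]

Since $\tilde P_\lambda$ is invariant under $y\mapsto\zeta y$, it is a combination of the products $y^{rk}P_\mu(x_1,\dots,x_n)$. Each of these is an eigenfunction of the operator on the right, with eigenvalue
\[
\prod_{j=0}^{r-1}(1+Xq^k\zeta^j)\prod_{i=1}^n(1+Xq^{\mu_i}\zeta^{n-i}).
\]
By \eqref{eq:eigen}, it can occur in $\tilde P_\lambda$ only if $\lambda=\mu\cup(k^r)$.

In that case its coefficient is the coefficient of $x^\mu y^{rk}$ in $\tilde P_\lambda$. Suppose that $x^\mu x_{n+1}^{e_1}\cdots x_{n+r}^{e_r}$ occurs in $P_\lambda$, with $\sum e_i=rk$. Its sorted exponent is dominated by $\lambda$, so $\sum\mu_i^2+\sum e_i^2\le\sum\lambda_i^2$. Thus $\sum e_i^2\le rk^2$, and all $e_i$ equal $k$. This monomial has coefficient $1$ and restricts to $(-1)^{(r-1)k}x^\mu y^{rk}$.
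\end{proof}

\begin{theorem}\label{thm:roots}
Let $\varpi$ be any function on partitions with $\varpi(\emptyset)=1$, and let $f=\sum_\lambda\varpi(\lambda)P_\lambda(x;q,\zeta)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\varpi(\lambda\cup(k^r))=\varpi(\lambda)\varpi(k^r)$ for all $\lambda$ and $k$.
\item[(ii)] There are constants $e_n$ such that $\log f-\sum_{n\ge1}e_np_{rn}/(rn)$ involves only the $p_m$ with $r\nmid m$.
\end{enumerate}
In this case
\begin{equation}\label{eq:en}
\exp\sum_{n\ge1}\frac{e_n}{n}y^n=\sum_{k\ge0}(-1)^{(r-1)k}\varpi(k^r)y^k .
\end{equation}
\end{theorem}

\begin{proof}
Adjoining the variables $y,\zeta y,\dots,\zeta^{r-1}y$ replaces $p_{rn}$ by $p_{rn}+ry^{rn}$ and fixes the other power sums. By Lemma~\ref{lem:shift}, (ii) says that this operation multiplies $f$ by $\exp\sum_ne_ny^{rn}/n$. By Proposition~\ref{prop:wheel}, it turns $f$ into
\[
\sum_{\mu,k}(-1)^{(r-1)k}y^{rk}\varpi(\mu\cup(k^r))P_\mu(x;q,\zeta).
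\]
Comparing coefficients of $P_\mu$, we see that (ii) is equivalent to (i) together with \eqref{eq:en}.
\end{proof}

Condition (i) holds for $\varpi(\lambda)=\prod_{(i,j)\in\lambda}w_{ij}$ whenever $w_{i+r,j}=w_{ij}$. The dependence on the column $j$ is arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Take $r=2$ and $\varpi=\omega$. The right side of \eqref{eq:en} is $(1-acy)/(1-\kappa y^2)$. So $e_n=-(ac)^n$ for odd $n$, and $e_n=-(ac)^n+2\kappa^{n/2}$ for even $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Theorems~\ref{thm:main} and \ref{thm:conj}, (ii) implies (i). Conversely, suppose that $f=\sum\omega(\lambda)\gamma_\lambda R_\lambda$ splits. Let $\tau_j$ be the coefficient of $p_1p_2^j$ in $R_{(2j,1)}$. We claim that $\tau_j=0$ for all $j\ge1$.

Put $d=0$, then $b=1/a$, and then $a=0$. This is allowed because $n_a\ge n_b$ for every partition. Only $\emptyset$, $(2j)$ and $(2j,1)$ survive, with weights $1$, $1$ and $c$. Also put $p_n=0$ for $n\ge3$. Then $R_{(2j)}$ contains only even powers of $p_1$, so the coefficient of $p_1$ in $\log f$ is
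\[
\frac{c\sum_{j\ge1}\gamma_{(2j,1)}\tau_jp_2^j}{f|_{p_1=0}} .
\]
This vanishes at $p_2=0$, and it is independent of $p_2$ because $f$ splits. The claim follows.

We compute $\tau_j$ for generic $q$ and $t$. By \cite[VI (4.9)]{Ma}, $P_{(k)}$ is $(q;q)_k/(t;q)_k$ times the coefficient of $y^k$ in $G(y)$. By \eqref{eq:branch},
\[
p_1P_{(k)}=P_{(k+1)}+\frac{(1-q^{k-1}t^2)(1-q^k)}{(1-q^kt)(1-q^{k-1}t)}P_{(k,1)}.
\]
Take $k=2j$, extract the coefficient of $p_1p_2^j$, and use
\[
(1-q)(1-q^kt)-(1-t)(1-q^{k+1})=(t-q)(1-q^k).
\]
The result is
\[
\tau_j=\frac{t-q}{1-q^{2j-1}t^2}\cdot\frac{(q;q)_{2j}}{(1-q)(t;q)_{2j-1}}\cdot\frac{\vartheta_2^j}{2^jj!},
\qquad\tau_1=\frac{(t-q)(1+t)}{2(1-qt^2)}.
\]

At a regular pair, $\tau_1=0$ gives $q=t$ or $t=-1$. In the limit \eqref{eq:limit} with $r=1$, we have $\tau_1\to(\alpha-1)/(\alpha+2)$. For odd $r\ge3$, take $2j=r-1$. The first factor of $\tau_j$ tends to $\zeta(\alpha-1)/((r-2)\alpha+2)$, and the other two have finite nonzero limits. So $\alpha=1$ whenever $r$ is odd.
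\end{proof}

\section{Corollaries}

Comparing Theorem~\ref{thm:main} with its case $\alpha=1$ gives a product formula.

\begin{corollary}\label{cor:product}
For even $r$ we have
\[
z_{r,\alpha}=z\cdot\Bigl\{\prod_i\bigl(1-(ab)^{r/2}x_i^r\bigr)\prod_{i<j}\bigl(1-\kappa^{r/2}x_i^rx_j^r\bigr)\Bigr\}^{\frac{\alpha-1}{r\alpha}} .
\]
\end{corollary}

In the special case considered in \cite[Corollary~1.2]{I}, the Pfaffians in the odd part reduce to signs.

\begin{corollary}
For even $r$ we have
\[
\sum_{\lambda,\lambda'\text{ even}}B_\lambda U_\lambda
=\prod_i\frac1{1-x_i}\prod_{i<j}\frac{(1-x_i^rx_j^r)^{\frac{\alpha-1}{r\alpha}}}{1-x_ix_j}
\sum_\mu(-1)^{\mu_1+\mu_3+\cdots}P_\mu ,
\]
where $\mu$ runs over the strict partitions $(\mu_1>\dots>\mu_{2m}\ge0)$ with $\mu_{2i-1}=\mu_{2i}+1$ for all $i\le m$.
\end{corollary}

\begin{proof}
We have $\omega(\lambda)=a^{n_a-n_d}b^{n_b-n_d}c^{n_c-n_d}\kappa^{n_d}$, with nonnegative exponents. Regard $a,b,c,\kappa$ as the parameters, and put $a=0$ and $\kappa=w=1$. Then $\omega(\lambda)=1$ if $\lambda$ and $\lambda'$ are even, and $\omega(\lambda)=0$ otherwise. Also $N=1$.

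Multiply Proposition~\ref{prop:pf} by $\prod_i(1-x_i)$. The entry of the Pfaffian becomes
\[
\frac{x-y}{x+y}-\frac{x-y}{1+xy}.
\]
Apply Lemma~\ref{lem:expand} with $M_{l+1,l}=(-1)^{l+1}$ and all other $M_{kl}$ zero, and then apply Corollary~\ref{cor:product}.
\end{proof}

The Schur sum and the Hall--Littlewood sum are directly related on a hypersurface of parameters.

\begin{corollary}
If $ab=cd$, then
\[
\sum_\lambda\omega(\lambda)P_\lambda(x;-1)=\prod_{i<j}(1+abx_ix_j)\sum_\lambda\omega(\lambda)s_\lambda(x).
\]
\end{corollary}

\begin{proof}
Since $\kappa=(ab)^2$, we may take $w^2=-ab$ in Proposition~\ref{prop:pf}. After division by $\prod_i(1-abx_i^2)$, its right side is that of \eqref{eq:HLpf}.
\end{proof}

\begin{remark}
We have computed both the even and the odd part for the Schur functions, for the $\gl_r$-Jack polynomials with $r$ even, and for the Hall--Littlewood polynomials at $t=-1$. For $P_\lambda(x;q,-1)$ with $q\ne0$, Theorem~\ref{thm:conj} gives the splitting and the even part, but we have no closed formula for the odd part.
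\end{remark}

\end{document}
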